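\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mm}{mm}

\title{Maximum size matchings on trees:\\ A short proof using two temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite tree, and let $\mm(G)$ be the number of its maximum size matchings. M\'esz\'aros proved that $|V(G)|^{-1}\log\mm(G)$ converges along Benjamini-Schramm convergent sequences of trees with bounded degrees. His proof relies on a continuity theorem for the entropy of determinantal processes. We give an elementary and self-contained proof of about one page. A union bound shows that $\log \mm(G)$ is within $2z|V(G)|$ of $\log (Z_G(z)^2/Z_G(z^2))$, where $Z_G(z)$ is the monomer-dimer partition function at temperature $z\le 1$. After normalization, the latter quantity converges by the moment method. The argument also yields a spectral formula for the limit, and it allows us to drop the degree bound.

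We also give short proofs of two further theorems of M\'esz\'aros: the vertices missed by a uniform maximum size matching of a tree form a determinantal process, and this process can be approximated locally around most vertices.
\end{abstract}

\section{Introduction}

We begin with the quantities that we compare. Given a matching $M$ of a finite graph $G$, we write $U(M)$ for the set of vertices that $M$ does not cover. The monomer-dimer partition function at temperature $z>0$ is
\[Z_G(z)=\sum_M z^{|U(M)|},\]
where $M$ runs over all matchings of $G$. We write $\mm(G)$ for the number of matchings of maximum size. Our main purpose is to give a short proof of the following theorem.

\begin{theorem}[M\'esz\'aros {\cite[Theorem 3]{mesz}}]\label{thmmain}
If the finite trees $G_1,G_2,\dots$ have degrees at most $D$ and converge in the Benjamini-Schramm sense, then the sequence
\[\frac{\log\mm(G_n)}{|V(G_n)|}\]
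is convergent.
\end{theorem}

The only earlier proof that we know is the one in \cite{mesz}, and it has three steps. First, $\log \mm(G)$ is identified with the entropy of a determinantal process. Next, the kernels of these processes are shown to converge locally, using the continuity of the normalized rank due to Ab\'ert, Thom and Vir\'ag \cite{atv}. Finally, one applies the main theorem of \cite{meszent} on the limiting entropy of determinantal processes. We replace all three steps by the following estimate.

\begin{theorem}\label{thmtwo}
For every finite forest $G$ and every $0<z\le 1$, we have
\[\left|\log\mm(G)-\log\frac{Z_G(z)^2}{Z_G(z^2)}\right|\le 2z|V(G)|.\]
\end{theorem}

The reason behind it is simple. On a forest, a matching $M$ is determined by $U(M)$, and $U(M)$ contains the uncovered set of some maximum size matching. So a union bound shows that $Z_G(z)$ exceeds its lowest order term $\mm(G)z^{\eta}$ by a factor of at most $(1+z)^{|V(G)|}$. The factor $z^\eta$ cancels in the quotient $Z_G(z)^2/Z_G(z^2)$, so we do not even need to know that $\eta/|V(G)|$ converges.

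Theorem \ref{thmmain} follows from Theorem \ref{thmtwo}, because $|V(G_n)|^{-1}\log Z_{G_n}(z)$ converges for each fixed $z>0$. This last fact is known for all bounded degree graphs, see Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{acfk} and Ab\'ert, Csikv\'ari and Hubai \cite{ach}. For forests it takes a few lines, which we include. Thus, Section \ref{secmain} contains a complete proof of Theorem \ref{thmmain}, and its only analytic tool is the Weierstrass approximation theorem. For graphs with cycles, the conclusion of Theorem \ref{thmmain} can fail, even in the regular bipartite case \cite{acfk}.

Several of our ingredients are old. The monomer-dimer model was studied in depth by Heilmann and Lieb \cite{hl}, and its zero temperature limit is central to both \cite{bls} and \cite{mesz}. That $U(M)$ determines $M$ on a tree is \cite[Proposition 4]{mesz}. That the vertices covered by a matching can be covered by a maximum size matching goes back to Berge \cite{berge}. The determinant formula for $Z_G$ is the classical equality of the matching polynomial and the characteristic polynomial of a forest, see \cite{gg}. What we add is the union bound and the comparison of two temperatures.

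The paper also contains the following complements, none of which is used in the proof of Theorem \ref{thmmain}.
\begin{itemize}
\item We express the limit as a logarithmic integral against the limiting spectral measure. This resembles Lyons's formula for spanning trees \cite{lyonstree}, and the formula for the torsion growth of determinantal hypertrees \cite{meszhyp}. A different expression for the limit, in terms of conditional entropies, is given in \cite{mesz}.
\item We show that Theorem \ref{thmmain} holds with no bound on the degrees.
\item We give short proofs of the other two theorems stated in the introduction of \cite{mesz}, including their extensions to infinite trees and to general graphs, respectively.
\end{itemize}

\section{Definitions and statements of the results}

\subsection{Benjamini-Schramm convergence and spectral measures}

All graphs are simple. We write $B_r(G,o)$ for the ball of radius $r$ around the vertex $o$, viewed as an induced subgraph rooted at $o$. Let $G_n$ be finite graphs, and let $o_n$ be a uniform random vertex of $G_n$. The sequence $(G_n)$ is \emph{Benjamini-Schramm convergent} \cite{bs} if, for every $r$, the isomorphism class of $B_r(G_n,o_n)$ converges in law to that of a random finite rooted graph.

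The adjacency matrix of $G$ is denoted by $A$. If $G$ has $N$ vertices and $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $A$, then the \emph{spectral measure} of $G$ is $\mu_G=N^{-1}\sum_j\delta_{\lambda_j}$. We abbreviate
\[h(G)=\frac{\log\mm(G)}{N}\qquad\text{and}\qquad f_G(z)=\frac{\log Z_G(z)}{N}.\]

\begin{theorem}\label{thmformula}
In the setting of Theorem \ref{thmmain}, the measures $\mu_{G_n}$ have a weak limit $\mu$, and
\[\lim_{n\to\infty}h(G_n)=\int_{\mathbb{R}\setminus\{0\}}\log|x|\,d\mu(x).\]
\end{theorem}

\begin{theorem}\label{thmunbounded}
The limit of $h(G_n)$ exists for every Benjamini-Schramm convergent sequence of finite forests, whether or not the degrees are bounded.
\end{theorem}

\subsection{The set of uncovered vertices}

For a matrix $P$ indexed by $V$ and a finite set $F\subseteq V$, let $P[F]$ be the principal submatrix indexed by $F$. A random set $X\subseteq V$ is \emph{determinantal with kernel $P$} if $\mathbb{P}(F\subseteq X)=\det P[F]$ for all finite $F$. Every orthogonal projection is the kernel of such a process \cite{lyonsdet}. For any random set $X$ and finite sets $Y\subseteq W$, inclusion-exclusion gives
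\begin{equation}\label{inclexcl}
\mathbb{P}(X\cap W=Y)=\sum_{Y\subseteq F\subseteq W}(-1)^{|F\setminus Y|}\,\mathbb{P}(F\subseteq X).
\end{equation}
So the probabilities $\mathbb{P}(F\subseteq X)$ determine the law of $X$, and their convergence implies convergence in law.

For a finite graph $G$, let $\mathcal{M}^z_G$ be the random matching that equals $M$ with probability $z^{|U(M)|}/Z_G(z)$. As $z\to0$, it converges in law to the uniform maximum size matching $\mathcal{M}_G$. We write $\bar P_G$ for the orthogonal projection onto $\ker A$, where $A$ acts on $\ell^2(V(G))$ if $G$ is infinite.

\begin{theorem}[{\cite[Theorems 1 and 10]{mesz}}]\label{thmdet}
\hfill
\begin{enumerate}
\item[(i)] For a finite tree $G$, the set $U(\mathcal{M}_G)$ is determinantal with kernel $\bar P_G$.
\item[(ii)] Let $G$ be an infinite tree with bounded degrees, exhausted by an increasing sequence of finite induced subgraphs $G_n$. If first $n\to\infty$ and then $z\to 0$, then $U(\mathcal{M}^z_{G_n})$ converges in law to the determinantal process with kernel $\bar P_G$.
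\end{enumerate}
\end{theorem}

\subsection{Local approximation}

Let $\chi_v$ be the standard basis vector of the vertex $v$. Let $\bar P_{G,o,R}$ be the orthogonal projection onto the orthogonal complement of the vectors $A\chi_v$, $v\in V(B_R(G,o))$.

\begin{theorem}[{\cite[Theorems 2 and 11]{mesz}}]\label{thmlocal}
Given $D$, $r$ and $\varepsilon>0$, there is an $R$ such that the following holds for every finite graph $G$ with degrees at most $D$. For all but at most $\varepsilon|V(G)|$ vertices $o$, the restrictions to $B_r(G,o)$ of the determinantal processes with kernels $\bar P_G$ and $\bar P_{G,o,R}$ are within $\varepsilon$ in total variation.
\end{theorem}

When $G$ is a tree, the first of these two processes is $U(\mathcal{M}_G)$ by Theorem \ref{thmdet}.

\section{The number of maximum size matchings}\label{secmain}

\subsection{The proof of Theorem \ref{thmtwo}}

Let $G$ be a forest on $N$ vertices, and let $\eta$ be the number of vertices missed by a maximum size matching.

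\begin{lemma}\label{lemmaunion}
For every $z>0$, we have
\[\mm(G)z^\eta\le Z_G(z)\le \mm(G)z^\eta(1+z)^N.\]
\end{lemma}
\begin{proof}
For the lower bound, keep only the maximum size matchings in the sum defining $Z_G(z)$. For the upper bound, we need two observations.

First, the map $M\mapsto U(M)$ is injective. Indeed, if $U(M)=U(M')$, then every vertex has degree $0$ or $2$ in the symmetric difference of $M$ and $M'$. As $G$ has no cycle, this forces $M=M'$.

Second, for every matching $M$, there is a maximum size matching $M^*$ with $U(M^*)\subseteq U(M)$. Indeed, choose a maximum size matching $M^*$ having as many edges in common with $M$ as possible. Suppose that $vw\in M$ and $v\in U(M^*)$. Since $vw$ cannot be added to $M^*$, some edge $wx$ belongs to $M^*$. Here $x\ne v$, so $wx\notin M$. Replacing $wx$ by $vw$ increases the number of common edges, a contradiction.

Thus, the sets $U(M)$ are distinct, and each contains some $U(M^*)$. Summing over the maximum size matchings $M^*$, we get
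\[Z_G(z)\le\sum_{M^*}\ \sum_{U(M^*)\subseteq X\subseteq V(G)}z^{|X|}=\mm(G)z^\eta(1+z)^{N-\eta}.\qedhere\]
\end{proof}

By the lemma, $\log Z_G(z)=\log\mm(G)+\eta\log z+\theta(z)$ with $0\le\theta(z)\le zN$. Hence,
\[2\log Z_G(z)-\log Z_G(z^2)-\log\mm(G)=2\theta(z)-\theta(z^2)\in[-z^2N,\,2zN].\]
For $z\le 1$, this is the required estimate. \qed

\subsection{The proof of Theorem \ref{thmmain}}\label{subsecmain}

For any finite forest $G$, we have
\begin{equation}\label{Zdet}
Z_G(z)=\det(zI+iA).
\end{equation}
To see this, expand the determinant over permutations. Since $G$ has no cycle, a permutation with a non-zero contribution consists of fixed points and of transpositions along the edges of a matching. Each fixed point contributes $z$, and each transposition contributes $-i^2=1$, including its sign. Taking absolute values in \eqref{Zdet}, we obtain
\begin{equation}\label{fint}
f_G(z)=\frac12\int\log(z^2+x^2)\,d\mu_G(x).
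\end{equation}

Now consider the sequence $(G_n)$. The $k$th moment of $\mu_{G_n}$ is the expected number of closed walks of length $k$ starting at $o_n$. This number of walks is bounded by $D^k$ and determined by $B_k(G_n,o_n)$, so each moment converges. All the measures $\mu_{G_n}$ are supported on $[-D,D]$. By the Weierstrass theorem, $\int g\,d\mu_{G_n}$ converges for every continuous $g$. In particular, by \eqref{fint}, $f_{G_n}(z)$ converges for every $z>0$.

Fix $0<z\le1$. By Theorem \ref{thmtwo}, the sequence $h(G_n)$ stays within $2z$ of the convergent sequence $2f_{G_n}(z)-f_{G_n}(z^2)$. Therefore,
\[\limsup_{n\to\infty}h(G_n)-\liminf_{n\to\infty}h(G_n)\le 4z.\]
Letting $z\to0$ finishes the proof. \qed

\section{The value of the limit and unbounded degrees}

\subsection{The proof of Theorem \ref{thmformula}}

The weak convergence of $\mu_{G_n}$ was shown in Subsection \ref{subsecmain}. Let $L=\lim h(G_n)$, and for $0<z\le 1$, put
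\[\varphi_z(x)=\log\frac{z^2+x^2}{\sqrt{z^4+x^2}}.\]
Theorem \ref{thmtwo} and \eqref{fint} give $|h(G_n)-\int\varphi_z\,d\mu_{G_n}|\le 2z$. So $|L-\int\varphi_z\,d\mu|\le 2z$, and
\[L=\lim_{z\to0}\int\varphi_z\,d\mu.\]
Note that $\varphi_z(0)=0$, while $\varphi_z(x)\to\log|x|$ for $x\neq0$. Moreover,
\[x^2(z^4+x^2)\le(z^2+x^2)^2\le(1+x^2)(z^4+x^2),\]
so $\log|x|\le\varphi_z(x)\le\frac12\log(1+x^2)$. The lower bound shows that $L\ge\int_{x\ne0}\log|x|\,d\mu$. The upper bound allows us to apply the reverse Fatou lemma, which gives the opposite inequality. \qed

\subsection{The proof of Theorem \ref{thmunbounded}}

Theorem \ref{thmtwo} does not involve the degrees. So, as in the last paragraph of Subsection \ref{subsecmain}, it is enough to show that $f_{G_n}(z)$ converges for each $z>0$.

Let $G$ be a forest on $N$ vertices, and let $D\geq 1$. Call a vertex heavy if its degree exceeds $D$, and let $G^D$ be obtained by deleting all edges with a heavy endpoint. A matching of $G$ is the union of a matching of $G^D$ and at most one edge at each heavy vertex. Each added edge multiplies the weight $z^{|U(M)|}$ by $z^{-2}$. Hence,
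\[0\le f_G(z)-f_{G^D}(z)\le\frac1N\sum_{v\text{ heavy}}\log\left(1+\frac{\deg v}{z^2}\right)\le\frac2D\log\left(1+\frac D{z^2}\right).\]
In the last step, we used that $t^{-1}\log(1+t/z^2)$ decreases in $t$, and that the sum of the degrees is less than $2N$.

The ball $B_r(G^D,o)$ is determined by $B_{r+1}(G,o)$, so $(G_n^D)$ is a Benjamini-Schramm convergent sequence of forests with degrees at most $D$. The argument of Subsection \ref{subsecmain} applies to forests, so $f_{G_n^D}(z)$ converges for each $D$. The error above tends to $0$ as $D\to\infty$, uniformly in $G$. Thus, $f_{G_n}(z)$ converges as well. \qed

\section{The structure of the set of uncovered vertices}

\subsection{The proof of Theorem \ref{thmdet}}

We use the resolvent $K^z=z(zI+iA)^{-1}$. Its diagonal entries were used to describe the one vertex marginals by Bordenave, Lelarge and Salez \cite{bls}. Related Pfaffian formulas for monomers on the boundary of a planar graph are due to Giuliani, Jauslin and Lieb \cite{gjl}.

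Let $G$ be a finite forest with vertex set $V$, and let $F\subseteq V$. The matchings that leave $F$ uncovered are the matchings of the forest $G-F$. By \eqref{Zdet} and Jacobi's formula for the minors of an inverse matrix,
\begin{equation}\label{jacobi}
\mathbb{P}\big(F\subseteq U(\mathcal{M}^z_G)\big)=\frac{z^{|F|}Z_{G-F}(z)}{Z_G(z)}=\frac{z^{|F|}\det\big((zI+iA)[V\setminus F]\big)}{\det(zI+iA)}=\det K^z[F].
\end{equation}
For real $x$, the function $z/(z+ix)$ has modulus at most $1$, and it tends to the indicator of $\{0\}$ as $z\to0$. By the spectral theorem, $K^z\to\bar P_G$. Letting $z\to 0$ in \eqref{jacobi} proves (i).

For (ii), let $A_n$ be the adjacency matrix of $G_n$, extended by zeros to an operator on $\ell^2(V(G))$, and let $K_n^z=z(zI+iA_n)^{-1}$. Then $A_n\to A$ strongly, $\|K^z_n\|\le1$, and
\[K^z_n-K^z=\frac iz K^z_n(A-A_n)K^z.\]
So $K^z_n\to K^z$ strongly as $n\to\infty$. The spectral theorem again gives that $K^z\to\bar P_G$ strongly as $z\to 0$. For a finite $F\subseteq V(G)$ and large $n$, equation \eqref{jacobi} gives $\mathbb{P}(F\subseteq U(\mathcal{M}^z_{G_n}))=\det K_n^z[F]$. This converges to $\det K^z[F]$, which in turn converges to $\det\bar P_G[F]$. We conclude by \eqref{inclexcl}. \qed

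\subsection{The proof of Theorem \ref{thmlocal}}

We may assume that $D\ge2$. Let $N=|V(G)|$. We compare both projections with the matrix $Q=(I-A^2/D^2)^k$. The next lemma is an instance of L\"uck's integrality argument \cite{luck}.

\begin{lemma}\label{lemmaluck}
For every $\gamma>0$, there is a $k\ge 1$, depending only on $D$ and $\gamma$, such that
\[\sum_{u\in V(G)}\|(Q-\bar P_G)\chi_u\|^2\le\gamma N.\]
\end{lemma}
\begin{proof}
Let $0<t<1$, and let $m$ be the number of eigenvalues of $A$ with $0<|\lambda|\le t$. Up to sign, the product of the non-zero eigenvalues is a coefficient of the characteristic polynomial, so it is a non-zero integer. Hence, $1\le t^mD^N$, that is, $m\le N\log D/\log(1/t)$. The sum in the lemma is equal to
\[\sum_{j:\,\lambda_j\ne0}\left(1-\frac{\lambda_j^2}{D^2}\right)^{2k}\le N\left(\frac{\log D}{\log(1/t)}+\left(1-\frac{t^2}{D^2}\right)^{2k}\right).\]
Now choose $t$ small, and then $k$ large.
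\end{proof}

A ball of radius $r$ has at most $b=(D+1)^r$ vertices. By \eqref{inclexcl}, the law of a determinantal process on a window of at most $b$ vertices is given by polynomials in the entries of the kernel on that window. For a projection, these entries lie in $[-1,1]$. By uniform continuity, there is a $\delta=\delta(b,\varepsilon)>0$ such that two such laws are within $\varepsilon$ in total variation whenever the corresponding entries differ by at most $\delta$.

Take $k$ from Lemma \ref{lemmaluck} with $\gamma=\varepsilon\delta^2/b$, and let $R=r+2k$. Call a vertex $u$ bad if $\|(Q-\bar P_G)\chi_u\|>\delta$. There are at most $\varepsilon N/b$ bad vertices. So for all but at most $\varepsilon N$ vertices $o$, the ball $B_r(G,o)$ contains no bad vertex. Fix such an $o$, and let $u$ be a vertex of $B_r(G,o)$.

We can write $I-Q=Aq(A)$, where $q$ is a polynomial of degree $2k-1$. The vector $q(A)\chi_u$ is supported on $B_R(G,o)$, so $\bar P_{G,o,R}(I-Q)\chi_u=0$. Also, $\ker A$ is orthogonal to every $A\chi_v$, so $\bar P_{G,o,R}\bar P_G=\bar P_G$. Consequently,
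\[\|(\bar P_{G,o,R}-\bar P_G)\chi_u\|=\|\bar P_{G,o,R}(Q-\bar P_G)\chi_u\|\le\delta.\]
Thus, the entries of the two kernels on $B_r(G,o)$ differ by at most $\delta$, and the theorem follows from the choice of $\delta$. \qed

\section{An example: Paths}

The error term in Theorem \ref{thmtwo} has the right order. Let $G_n$ be the path on $n$ vertices. Then $\mm(G_n)\le n$, so $h(G_n)\to0$. The recursion $Z_{G_n}(z)=zZ_{G_{n-1}}(z)+Z_{G_{n-2}}(z)$ gives
\[\lim_{n\to\infty}f_{G_n}(z)=\log\frac{z+\sqrt{z^2+4}}2=\frac z2+O(z^3).\]
Hence, $2f_{G_n}(z)-f_{G_n}(z^2)-h(G_n)$ converges to $z+O(z^2)$. So the constant $2$ in Theorem \ref{thmtwo} cannot be replaced by any constant smaller than $1$.

\begin{thebibliography}{99}

\bibitem{acfk} M. Ab\'ert, P. Csikv\'ari, P. Frenkel and G. Kun. Matchings in Benjamini--Schramm convergent graph sequences. \emph{Trans. Amer. Math. Soc.}, 368:4197--4218, 2016.

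\bibitem{ach} M. Ab\'ert, P. Csikv\'ari and T. Hubai. Matching measure, Benjamini--Schramm convergence and the monomer-dimer free energy. \emph{J. Stat. Phys.}, 161:16--34, 2015.

\bibitem{atv} M. Ab\'ert, A. Thom and B. Vir\'ag. Benjamini--Schramm convergence and pointwise convergence of the spectral measure. Preprint, 2013.

\bibitem{bs} I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.}, 6, paper 23, 2001.

\bibitem{berge} C. Berge. Two theorems in graph theory. \emph{Proc. Nat. Acad. Sci. USA}, 43:842--844, 1957.

\bibitem{bls} C. Bordenave, M. Lelarge and J. Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields}, 157:183--208, 2013.

\bibitem{gjl} A. Giuliani, I. Jauslin and E. H. Lieb. A Pfaffian formula for monomer-dimer partition functions. \emph{J. Stat. Phys.}, 163:211--238, 2016.

\bibitem{gg} C. D. Godsil and I. Gutman. On the theory of the matching polynomial. \emph{J. Graph Theory}, 5:137--144, 1981.

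\bibitem{hl} O. J. Heilmann and E. H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.}, 25:190--232, 1972.

\bibitem{luck} W. L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues. \emph{Geom. Funct. Anal.}, 4:455--481, 1994.

\bibitem{lyonsdet} R. Lyons. Determinantal probability measures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:167--212, 2003.

\bibitem{lyonstree} R. Lyons. Asymptotic enumeration of spanning trees. \emph{Combin. Probab. Comput.}, 14:491--522, 2005.

\bibitem{meszent} A. M\'esz\'aros. Limiting entropy of determinantal processes. \emph{Ann. Probab.}, 48, 2020. arXiv:1905.11459.

\bibitem{mesz} A. M\'esz\'aros. Matchings on trees and the adjacency matrix: A determinantal viewpoint. arXiv:2011.04012, 2020.

\bibitem{meszhyp} A. M\'esz\'aros. The homology torsion growth of determinantal hypertrees. arXiv:2506.14694, 2025.

\end{thebibliography}

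\end{document}
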